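# Faster than Hermitian Time Evolution with Almost No Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathcal{PT}$-symmetric Hamiltonian with a fixed eigenvalue spread $\omega$ can carry a state into an orthogonal one in an arbitrarily short time $\tau$. When this two-level evolution is realized by damping or by a Hermitian dilation, however, it fails most of the time. We show that extra levels remove this defect. A time-independent $N$-level Hamiltonian with no gain can perform the transfer in any time $\tau>0$ while losing only a probability $e^{-(2+o(1))N\log N}$. For uniformly damped Hamiltonians with real energies, and for states separated by an angle $\theta$, we prove that the least possible loss is
$$\Big[\Big(\frac{e^3\theta^2}{16}+o(1)\Big)\frac{\log N}{N^2}\Big]^N$$
for every $\tau$ below the Hermitian limit. Allowing arbitrary damping can change only the constant in this law. A loss of at most $e^{-cN\log N}$ is attainable with strict $\mathcal{PT}$ symmetry. All angles and probabilities are measured with the ordinary Dirac inner product.

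## 1. Classical delay problem

An old problem in circuit theory is to delay a pulse by means of finitely many lumped elements [1]. The simplest solution is a chain of $N$ identical stages, each relaxing at the rate $\gamma$ and feeding the next. If the first stage is struck at $t=0$, the last one puts out a signal proportional to
$$f(t)=t^{N-1}e^{-\gamma t}.$$
This pulse arrives near $t=N/\gamma$ and has a width of order $\sqrt N/\gamma$. The fraction of $\int f^2dt$ that emerges before the time $\tau$ is at most
$$\frac{(2\gamma\tau)^{2N-1}}{(2N-1)!}.$$

Let $\gamma\tau$ be of order $\sqrt N$. In the time $\tau$ the pulse then advances by its own width, while only a fraction $N^{-N+o(N)}$ of it escapes. Yet every natural frequency of the chain has zero real part. A damped system can thus change its state quickly and almost without loss, although none of its modes oscillates. We will find the best quantum version of this effect.

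## 2. Passive quantum brachistochrone problem

Our aim is to make faster-than-Hermitian evolution succeed almost certainly, without amplification, and to find how many levels this requires. We set $\hbar=1$ and call a time-independent $N\times N$ Hamiltonian *passive* if
$$\Gamma=i(H-H^\dagger)\ge0.$$
Since $\frac{d}{dt}\|\psi\|^2=-\langle\psi|\Gamma|\psi\rangle$, such a Hamiltonian never increases the norm. The squared norm is the probability that the system has not yet decayed. We write the eigenvalues as $z_j=E_j-i\gamma_j$ and impose the brachistochrone constraint $E_{\max}-E_{\min}\le\omega$.

Let $\psi_I$ and $\psi_F$ be unit vectors with $|\langle\psi_I|\psi_F\rangle|=\cos\theta$, where $0<\theta\le\pi/2$. We require that, up to a phase,
$$e^{-iH\tau}\psi_I=\sqrt{1-\varepsilon}\;\psi_F .$$
The direction of the final state is therefore exact, and probability is conserved to within the *loss* $\varepsilon$ throughout the evolution. A Hermitian Hamiltonian needs $\omega\tau\ge2\theta$, so the range of interest is
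$$0\le a<\theta,\qquad a\equiv\omega\tau/2 .$$

We take the infimum of the loss over three nested classes:

- $\varepsilon_N^{\rm pass}$ refers to all passive Hamiltonians.
- $\varepsilon_N^{\rm real}$ refers to passive Hamiltonians $H=H_0-i\gamma$, where $\gamma$ is a number and $H_0$ has a real spectrum.
- $\varepsilon_N^{\mathcal{PT}}$ refers to those for which $H_0$ also commutes with $\mathcal{PT}$. Here $\mathcal T$ is complex conjugation in some orthonormal basis, and $\mathcal P$ is a real symmetric matrix with $\mathcal P^2=1$.

Thus $\varepsilon_N^{\rm pass}\le\varepsilon_N^{\rm real}\le\varepsilon_N^{\mathcal{PT}}$. We will prove that for fixed $a<\theta$ and $N\to\infty$,
$$\varepsilon_N^{\rm real}=\Big[\Big(\frac{e^3\theta^2}{16}+o(1)\Big)\frac{\log N}{N^2}\Big]^N,\tag{1}$$
$$\varepsilon_N^{\rm pass}\ge\Big[\Big(\frac{e^3(\theta-a)^2}{16}-o(1)\Big)\frac{\log N}{N^2}\Big]^N,\tag{2}$$
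$$\varepsilon_N^{\mathcal{PT}}\le e^{-cN\log N},\tag{3}$$
where $c>0$ is an absolute constant.

The upper bounds are obtained already at $a=0$, so a single value of $N$ serves for every $\tau>0$. In the first two classes, the number of levels necessary and sufficient to beat the Hermitian limit with a loss $\varepsilon\to0$ is
$$N\sim\frac{\log(1/\varepsilon)}{2\log\log(1/\varepsilon)}.$$
In the $\mathcal{PT}$-symmetric class it has the same order of magnitude.

From now on we use units in which $\tau=1$. Each class is unitarily invariant, so only the angle between the states matters. It is also enough to reach this angle at some time $t_0\le1$, because $H$ may be replaced by $t_0H$.

## 3. Review of faster-than-Hermitian evolution

The Hermitian brachistochrone was found in [2]. Bender, Brody, Jones, and Meister [3] then showed that a $2\times2$ $\mathcal{PT}$-symmetric Hamiltonian with fixed $\omega$ can flip a spin arbitrarily fast. Our starting point is Bender's account of this result [4]. That evolution is unitary in the $\mathcal{CPT}$ inner product, but in this inner product the two spin states approach one another as $\tau\to0$. Martin and Mostafazadeh [5] pointed out that no speed-up remains if angles are measured in the inner product that is exactly conserved. Recently Wang, Hao, and Yi [6] obtained the passage-time limit $\pi/\omega$ for complex spectra, with orthogonality defined by the biorthogonal pairing.

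If one keeps the Dirac inner product, the effect is real but has a cost in probability. Günther and Samsonov [7] embedded the model of [3] in a Hermitian four-level system, where the fast component has a weight of about $(\omega\tau)^2/8$ for small $\tau$. An experiment using an auxiliary qubit is reported in [8]. Assis and Fring [9] showed that dissipative Hamiltonians also have a tunable passage time, and the passive $\mathcal{PT}$-symmetric qubit has been realized with a trapped ion [10]. We show in Section 4 that as $\tau\to0$ a uniformly damped qubit succeeds with probability at most $0.345$.

A different problem arises if one bounds the norm of $H$ instead of its eigenvalues. There is then a nonzero minimum time, and two dimensions suffice to attain it; see Uzdin *et al.* [11] and Prośniak and Życzkowski [12]. For the eigenvalue constraint, we know of no earlier work showing that the loss can be made to vanish, or giving its dependence on $N$.

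Several of our tools are classical. The representation of a dissipative evolution as a translation of its output signal is due to Lax and Phillips and to Sz.-Nagy and Foias [13]. The polynomials $B_m$ below are, up to sign and scaling, those of Thomson's delay networks [1]. Section 6 adapts the idea behind the restricted-range inequalities of Mhaskar and Saff [14]. Achleitner, Arnold, and Carlen [15] determined the order in $t$ to which the norm of a fixed dissipative propagator stays flat as $t\to0$. In our problem the time is fixed, the matrix is optimized, and the state must also turn through a prescribed angle.

## 4. Solving the two-level problem

For a Hermitian Hamiltonian we may shift the energies so that $|E_j|\le a$. The overlap $\langle\psi_I|e^{-iH}|\psi_I\rangle$ is an average of the numbers $e^{-iE_j}$, so its real part is at least $\cos a>\cos\theta$. This is the Hermitian limit.

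Now take $N=2$, $\theta=\pi/2$, and $H=H_0-i\gamma$, where $H_0$ has the eigenvalues $\pm a$. In a suitable orthonormal basis
$$H_0=\begin{pmatrix}a&2\beta\\0&-a\end{pmatrix},\qquad\beta\ge0,$$
and the least damping that makes $H$ passive is $\gamma=\beta$. The matrix $e^{-iH_0}$ has determinant $1$ and trace $2\cos a$. In the basis $\psi_I,\psi_F$ it must therefore have the form
$$\begin{pmatrix}0&-1/A\\A&2\cos a\end{pmatrix},$$
and every $A\neq0$ can occur. Computing the Hilbert–Schmidt norm in both bases gives
$$|A|^2+|A|^{-2}+4\cos^2a=2+4\beta^2\frac{\sin^2a}{a^2}.$$
With $|A|=e^x$, the probability of success is
$$1-\varepsilon=e^{2x-2\beta}=\exp\Big(2x-\frac{2a}{\sin a}\sqrt{\sinh^2x+\cos^2a}\Big).$$

The Hamiltonian of [3, 4] has $x=0$, which gives $e^{-2}\approx0.135$ as $a\to0$. The best choice in this limit is $\sinh x=1$, which gives $(1+\sqrt2)^2e^{-2\sqrt2}\approx0.344$. To approach certainty we must leave the plane spanned by $\psi_I$ and $\psi_F$.

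## 5. Solving the $N$-level problem: attaining a small loss

We write $\ell=\log N$, and $C$ denotes constants independent of $N$. We need three elementary facts. The last two apply equally to vector-valued functions.

First, let $L_m$ be the Legendre polynomial on $[0,1]$, with $\int_0^1L_m^2=1/(2m+1)$. Its Laplace transform is $B_m(s)/s^{m+1}$, where
$$B_m(s)=\sum_{j=0}^m\frac{(2m-j)!}{j!\,(m-j)!}(-s)^j,\qquad B_m(0)=\frac{(2m)!}{m!}=\Big(\frac{4m}{e}\Big)^me^{O(1)}.$$
The coefficient of $(-s)^j$ in $B_m(s)/B_m(0)$ is $\frac1{j!}\prod_{i=0}^{j-1}\frac{m-i}{2m-i}$. Hence
$$\Big|\frac{B_m(s)}{B_m(0)}\Big|\le\min\Big\{e^{|s|/2},\Big(1+\frac{|s|}m\Big)^m\Big\},\qquad \frac{B_m(s)}{B_m(0)}\to e^{-s/2},\tag{4}$$
where the limit $m\to\infty$ is uniform on bounded sets.

Second, for $\gamma\ge0$, multiplying a Laplace transform by $(s+\gamma)^{-k}$ is a causal convolution whose norm on $L^2(0,1)$ is at most $1/k!\le e^{\sqrt N}N^{-k/2}$. On expanding the product we obtain the operator bound
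$$\Big\|\prod_{j=1}^N\Big(1+\frac{\lambda_j}{s+\gamma}\Big)\Big\|_{L^2(0,1)}\le e^{\sqrt N}\prod_{j=1}^N\Big(1+\frac{|\lambda_j|}{\sqrt N}\Big).\tag{5}$$

Third, let $J$ be a fixed interval and $h$ a polynomial of degree at most $d$. Expanding $h$ in the Legendre polynomials of $J$ shows that, for all complex $\xi$,
$$|h(\xi)|^2\le C^{d+1}(1+|\xi|)^{2d}\int_J|h|^2 .\tag{6}$$

**The Hamiltonian.** Our Hilbert space consists of the functions $e^{-\gamma x}g(x)$, where $g$ is a polynomial of degree less than $N$, with the inner product of $L^2(0,\infty)$. We take $H=i\,d/dx$. In the orthonormal basis of Laguerre functions,
$$H=-i\gamma\begin{pmatrix}1&2&\cdots&2\\&1&\ddots&\vdots\\&&\ddots&2\\&&&1\end{pmatrix}.\tag{7}$$
This matrix describes a one-way cascade of identical cavities [16], and its only eigenvalue is $-i\gamma$. The evolution is the translation $f(x)\to f(x+t)$, so $H$ is passive. For a normalized state $f$, Plancherel's theorem gives
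$$\varepsilon=\int_0^1|f|^2dx,\qquad\langle f|e^{-iHt}|f\rangle=\int_{-\infty}^\infty e^{-ikt}\,|F(k)|^2\frac{dk}{2\pi},\qquad F(z)=\int_0^\infty e^{izx}f(x)\,dx .\tag{8}$$
We need a state that is tiny on $[0,1]$ and whose spectrum lies at $|k|>\theta$.

**The initial state.** Fix $\theta<\theta_1<\theta_2<2\pi/3$ and $0<\eta<\theta_2^2/2$, and put
$$\kappa^2=\theta_2^2+4\eta,\qquad\gamma^2=\kappa^2\ell,\qquad S=N/\gamma^2 .$$
Choose an even integer $r=\theta_2^2S/2+O(1)$, and let
$$p=\lfloor\eta S\rfloor,\qquad n=r+2p=\frac N{2\ell}+O(1),\qquad m=N-1-n.$$

Let $h$ be the monic Hermite polynomial of degree $r$ for the weight $e^{-Sk^2}$. It is even, its zeros lie in $|k|\le\sqrt{(2r+1)/S}=\theta_2+o(1)$, and [17]
$$Z\equiv\int h^2e^{-Sk^2}dk=\sqrt{\frac\pi S}\,\frac{r!}{(2S)^r}=\Big(\frac{\theta_2^2}{4e}\Big)^re^{o(S)}.$$
The density $h^2e^{-Sk^2}/Z$ tends weakly to the arcsine law on $[-\theta_2,\theta_2]$. This is the classical limit of the harmonic oscillator, and it follows by computing moments from the three-term recurrence.

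We define the real, unnormalized state $f$ by its Laplace transform
$$\hat f(s)=\frac{B_m(s)\,s^{2p}\,h(is)}{(s+\gamma)^N}.\tag{9}$$
Then $|F(k)|^2=B_m(0)^2\gamma^{-2N}\mu(k)$, where
$$\mu(k)=\Big|\frac{B_m(ik)}{B_m(0)}\Big|^2k^{4p}h(k)^2\Big(1+\frac{k^2}{\gamma^2}\Big)^{-N}.$$

**Its spectrum.** By (4), $\mu=k^{4p}h^2e^{-Sk^2+o(S)}$ uniformly on bounded sets. The arcsine law gives positive weight to every neighborhood of $\theta_2$, so
$$\int\mu\,dk\ge\theta_2^{4p}Ze^{-o(S)}.\tag{10}$$
The interval $|k|\le\theta_1$ contributes at most $\theta_1^{4p}Ze^{o(S)}$, which is negligible in comparison.

For $k\ge2\theta_2$ we have $|h(k)|\le k^r$, and therefore
$$\mu(k)\le W(k)\equiv k^{2n}(1+k/m)^{2m}(1+k^2/\gamma^2)^{-N}.$$
The logarithmic derivative of $W$ is given by
$$\frac{kW'}{W}=-2-\frac{2m}{1+k/m}+\frac{2N}{1+k^2/\gamma^2}.$$
Since $N/m=1+(\kappa^2/2+o(1))/\gamma^2$ and $\kappa^2<3\theta_2^2$, this is at most $-2$ for all $k\ge2\theta_2$ once $N$ is large. The two tails of the even function $\mu$ thus contribute at most
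$$4\theta_2W(2\theta_2)=\theta_2^{4p}Z\cdot16^p(16e^{-7})^re^{o(S)}.$$
This is also negligible, because $p\le r$ and $256e^{-7}<1$.

The spectrum therefore concentrates on $\theta_1\le|k|\le2\theta_2$, where $\cos k\le\cos\theta_1$. By (8), the overlap of the normalized state at $t=1$ is at most $\cos\theta_1+o(1)$.

**Its loss.** Let $s_1,\dots,s_N$ be the zeros of $s^{m+1+2p}h(is)$. They are bounded, and (9) can be written as
$$\hat f(s)=\pm\frac{B_m(s)}{s^{m+1}}\prod_{j=1}^N\Big(1-\frac{\gamma+s_j}{s+\gamma}\Big).$$
The first factor is the transform of $L_m$, so (5) gives $\int_0^1|f|^2\le e^{o(N)}$. On the other hand, (10) gives
$$\|f\|^2\ge B_m(0)^2\gamma^{-2N}e^{-o(N)}.$$
Since $\log B_m(0)=N\log(4N/e)-n\ell+o(N)$ and $n\ell=N/2+o(N)$, we find
$$\varepsilon\le\Big(\frac{e^3\kappa^2\ell}{16N^2}\Big)^Ne^{o(N)}.$$

The overlap of the initial state with the renormalized evolved state is real and continuous in $t$. It starts at $1$ and, for large $N$, is below $\cos\theta$ at $t=1$. It therefore equals $\cos\theta$ exactly at some $t_0<1$. Because $\kappa$ can be chosen arbitrarily close to $\theta$, the upper bound in (1) follows.

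## 6. Solving the $N$-level problem: excluding a smaller loss

Suppose that for infinitely many $N$ there is a transfer with
$$\sqrt\varepsilon\le\Big(\frac{e\,b\sqrt\ell}{4N}\Big)^N,\tag{11}$$
where $b>0$ is fixed. To prove (2) we must show that $b\ge\sqrt e\,(\theta-a)$. To complete (1) we must show that $b\ge\sqrt e\,\theta$ when all the $\gamma_j$ are equal.

We shift the energies so that $|E_j|\le a$. By adding a very small uniform damping and slightly increasing $b$, we may assume that every $\gamma_j>0$. Then
$$\int_0^\infty e^{iH^\dagger t}\,\Gamma\, e^{-iHt}dt=1.$$
Consequently the loss and the overlap $\langle\psi_I|e^{-iHt}|\psi_I\rangle$ are again given by (8), now with the vector-valued signal $f(t)=\Gamma^{1/2}e^{-iHt}\psi_I$. Its transform is
$$F(z)=i\Gamma^{1/2}(z-H)^{-1}\psi_I=\frac{q(z)}{\prod_j(z-z_j)},$$
where $q$ is a vector polynomial of degree less than $N$.

We will show that if $b$ is too small, the probability density $|F(k)|^2/2\pi$ has all but $o(1)$ of its weight in an interval of fixed half-length $\theta'<\theta$. The overlap at $t=1$ then has modulus at least $\cos\theta'-o(1)$. This is impossible, since that modulus equals $\sqrt{1-\varepsilon}\cos\theta$.

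**A bound on the numerator.** Multiply $\hat f(s)=F(is)$ by $\prod_j(1+iz_j/s)$. The result, $q(is)/(is)^N$, is the Laplace transform of a polynomial $\sum_{m<N}g_mL_m$. By (5),
$$|g_m|\le\sqrt{2N\varepsilon}\;e^{\sqrt N}\prod_j\big(1+|z_j|/\sqrt N\big).$$
Moreover,
$$i^{-N}q(is)=\sum_{m<N}g_m\,s^{N-1-m}B_m(s).$$
From $B_{m+1}(0)=2(2m+1)B_m(0)$ we get $B_{N-1-j}(0)\le B_{N-1}(0)/(2^jj!)$. Summing with the help of (4), and using (11), we obtain for all complex $z$
$$|q(z)|\le e^{|z|+o(N)}\prod_{j=1}^N\Big[b\sqrt\ell\,\Big(1+\frac{|z_j|}{\sqrt N}\Big)\Big].\tag{12}$$
The term $o(N)$ does not depend on $z$ or $H$.

**High frequencies.** For real $k$ with $|k|>2a$,
$$|k-z_j|\ge\max\{|k|/2,\ |z_j|\}.\tag{13}$$
Hence $|iy-z_j|\le5|k-z_j|$ for $|k|\le y\le2|k|$. Applying (6) to $q(i|k|\xi)$ on $J=[1,2]$ gives
$$|F(k)|^2\le\frac{C^N}{|k|}\int_{|k|}^{2|k|}|\hat f(y)|^2dy .$$
Split $f$ at $t=1$. The Laplace transform is bounded on $L^2(0,\infty)$, with norm $\sqrt\pi$, so the transform of the early part has squared norm at most $\pi\varepsilon$. The transform of the late part is at most $e^{-y}/\sqrt{2y}$ by the Schwarz inequality. Therefore
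$$\int_{|k|\ge C_1N}|F|^2dk\le C^N\big(\varepsilon+e^{-2C_1N}\big),$$
which tends to zero for a sufficiently large constant $C_1$.

In the range $\ell\le|k|\le C_1N$, (12) and (13) give $|F(k)|\le(C/\sqrt\ell)^N$. Thus the entire weight at $|k|\ge\ell$ tends to zero.

**The edge of the spectrum.** Choose a center $k_0\in[-a,a]$ and fixed numbers $R,\eta>0$. We assume that
$$\text{either } b<\sqrt e\,R,\quad\text{or the }\gamma_j\text{ are bounded independently of }N.\tag{14}$$
Introduce the map $z(\zeta)=k_0+\frac R2(\zeta+\zeta^{-1})$, and define $v_j$ by $z(v_j)=z_j$ with $0<|v_j|<1$. Put
$$x_j=-\operatorname{Re}v_j,\qquad y_j=|v_j|^2,\qquad d_j=\frac{2y_j}{1+y_j},\qquad D=\sum_jd_j .$$
The function
$$G(\zeta)=(1-\zeta^2)\,q(z(\zeta))\prod_j\frac{2|v_j|}{R(1-v_j\zeta)(1-\bar v_j\zeta)}$$
is analytic for $0<|\zeta|\le1$. The factorization $z(\zeta)-z_j=-R(\zeta-v_j)(1-v_j\zeta)/(2\zeta v_j)$ shows that
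$$|G(\zeta)|=|1-\zeta^2|\,|F(z(\zeta))|\prod_j\frac{|\zeta-v_j|}{|\zeta|\,|1-\bar v_j\zeta|}.\tag{15}$$

We estimate the Laurent coefficients $G_n$ on two circles. On $|\zeta|=1$ the product in (15) equals $1$. Since $\int|F|^2dk=2\pi$, the mean of $|G|^2$ on this circle is at most $8/R$. Hence $|G_n|\le C$.

On the circle $|\zeta|=\sigma\equiv\ell/N$ we have $|z(\zeta)|=o(N)$, and (12) gives
$$\log|G|\le o(N)+\sum_j\log X_j,\qquad X_j=\frac{2b\sqrt\ell}{R}\,|v_j|\Big(1+\frac{|z_j|}{\sqrt N}\Big).$$
Because $|v_jz_j|\le a+R$, we have $X_j^2=4b^2\ell y_j/R^2+o(1)$ uniformly in $j$. We claim that for some fixed small $\delta>0$ and all large $N$,
$$\log X_j\le(1-\delta)\,\ell d_j-\delta .\tag{16}$$

If $y_j\ge\delta$, this holds because $\log X_j\le C\log\ell$ while $d_j\ge\delta$. That covers the second alternative in (14), where the $y_j$ are bounded away from zero.

If $y_j<\delta$, we use $2y_j\le(1+\delta)d_j$ and the elementary inequality $\log X\le\frac12e^{4\delta-1}X^2-2\delta$ to obtain
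$$\log X_j\le e^{4\delta}(1+\delta)\frac{b^2}{eR^2}\,\ell d_j-2\delta+o(1).$$
This proves (16) for small $\delta$ when $b<\sqrt e\,R$.

It follows that, for large $N$, $|G|\le\sigma^{-\nu}$ on the small circle, where
$$\nu=\Big(1-\frac\delta2\Big)D-\frac{\delta N}{2\ell}.$$
The number $\nu$ may have either sign. Cauchy's estimate gives $|G_n|\le\sigma^{-\nu-n}$.

Now let $k_0+R+\eta\le k\le\ell$. Then $k=z(u)$ with $2\sigma\le u\le u_0$, where $u_0<1$ is fixed. We sum the Laurent series, using the first bound on $G_n$ for $n\ge-\nu$ and the second for $n<-\nu$. Both sums are geometric, and $|G(u)|\le Cu^{-\nu}$. By (15),
$$|F(k)|\le Cu^{-\nu}\exp\Big(-\frac12\sum_j\phi_j\Big),\qquad\phi_j=\log\frac{1+2x_j/u+y_j/u^2}{1+2x_ju+y_ju^2}.$$
Suppose that, uniformly in this range of $u$,
$$\sum_j\phi_j\ge(2-\delta)\,D\log(1/u).\tag{17}$$
Then $|F(k)|\le Cu_0^{\delta N/(2\ell)}$, and the weight to the right of $k_0+R+\eta$ tends to zero.

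To verify (17), let $\phi_j^0$ denote $\phi_j$ with $x_j$ replaced by $0$. It vanishes at $u=1$, and its derivative with respect to $\log(1/u)$ is
$$\frac{2y_j(T+2y_j)}{1+y_j^2+y_jT},\qquad T=u^2+u^{-2}\ge2 .$$
This expression increases with $T$ and equals $2d_j$ at $T=2$. Hence
$$\phi_j^0\ge2d_j\log(1/u).\tag{18}$$
It remains to compare $\phi_j$ with $\phi_j^0$, and for this we must choose $k_0$.

**Arbitrary damping.** Take $k_0=a$. Then $\operatorname{Re}(z_j-k_0)\le0$, so $x_j\ge0$. The ratio of the two terms containing $x_j$ in $\phi_j$ is $u^{-2}$, which is at least $e^{\phi_j^0}$ because $(1-u^2)(1-y_j)\ge0$. Therefore $\phi_j\ge\phi_j^0$, and (17) follows from (18).

Replacing $H$ by $-\bar H$ and $\psi_I$ by $\bar\psi_I$ reflects both the energies and the spectral density. Thus, under (14), the density concentrates in $|k|\le a+R+\eta$.

If $b<\sqrt e\,(\theta-a)$, we can choose $R>b/\sqrt e$ and $\eta$ with $a+R+\eta<\theta$. This is the required contradiction, and it proves (2).

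**Uniform damping.** Suppose that all $\gamma_j=\gamma$ and that $b<\sqrt e\,\theta$. If $\gamma$ is bounded along a subsequence, then (14) holds for every $R$. The preceding argument, with $R+\eta<\theta-a$, again gives a contradiction.

We may therefore assume that $\gamma\to\infty$. Take $k_0=N^{-1}\sum_jE_j$ and $b/\sqrt e<R<R+\eta<\theta$. Then
$$v_j=\frac{R}{2(z_j-k_0)}+O(\gamma^{-3}).$$
With $y=R^2/(4\gamma^2)$, this gives
$$y_j=y+O(\gamma^{-4}),\qquad x_j=O(\gamma^{-2}),\qquad\sum_jx_j=O(N\gamma^{-3}),$$
where the last estimate uses the choice of $k_0$. Since $x_ju/(u^2+y_j)=O(\gamma^{-1})$ uniformly in $u$, we may expand:
$$\begin{aligned}\phi_j-\phi_j^0&=\log\Big(1+\frac{2x_ju}{u^2+y_j}\Big)-\log\Big(1+\frac{2x_ju}{1+y_ju^2}\Big)\\&=2x_ju\Big(\frac1{u^2+y}-1\Big)+O\Big(\frac{\gamma^{-4}}{u^2+y}\Big).\end{aligned}$$
The sum of these differences is $O\big(N\gamma^{-3}/(u^2+y)\big)$. In comparison,
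$$\phi_j^0\ge1-e^{-\phi_j^0}=\frac{y_j(1-u^4)}{u^2+y_j}\ge\frac{\gamma^{-2}}{C(u^2+y)}.$$
Thus $\sum\phi_j\ge(1-C/\gamma)\sum\phi_j^0$, and (17) holds for large $N$. After reflection we conclude that the density concentrates in $|k-k_0|\le R+\eta<\theta$. This contradiction completes the proof of (1).

## 7. Imposing $\mathcal{PT}$ symmetry

After its uniform damping is removed, the Hamiltonian (7) has a real spectrum, but its gain and loss are not balanced. A passive $\mathcal{PT}$-symmetric system must satisfy $0\le\Gamma\le4\gamma$, whereas (7) has $\|\Gamma\|=2N\gamma$.

Conversely, this inequality is all that we need. Suppose that $H_0=H+i\gamma$ has a real spectrum and that $0\le\Gamma\le4\gamma$. Then the anti-Hermitian part of $H_0$ has norm at most $\gamma$, and so does that of $\bar H_0$. The matrix $H_0\oplus\bar H_0$ commutes with $\mathcal{PT}$, where $\mathcal P$ exchanges the two blocks, and it becomes passive when $i\gamma$ is subtracted. Its first block reproduces the original evolution. We will secure the inequality by changing the inner product of Section 5 in two steps.

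**Bounding the decay rate.** Consider the functions $e^{-\gamma x}g(x)$ with $\deg g\le K$, where $K$ is large and $\gamma=2\sqrt K$. Again let $H=i\,d/dx$, and let $U_t=e^{-iHt}$ be the translation. We begin with the norm
$$\|f\|^2=\int_{-\infty}^\infty w|f|^2dx,\qquad w(x)=\min\{1,e^{3\gamma(x-X)}\},\qquad X=\frac K{2\gamma}.$$
Integration by parts shows that the corresponding decay operator $\Gamma_0$ satisfies
$$\langle f|\Gamma_0|f\rangle=3\gamma\int_{-\infty}^Xw|f|^2dx,\qquad0\le\Gamma_0\le3\gamma .$$

In a Schur basis the nilpotent matrix $H_0$ is the strictly upper triangular part of $H_0-H_0^\dagger$, which has norm at most $2\gamma$. By repeated bisection, this triangular part is a sum of $\lceil\log_2(K+1)\rceil$ matrices, each a direct sum of submatrices of $H_0-H_0^\dagger$. This gives the standard estimate [18]
$$\|H_0\|,\ \|H\|\le C\gamma\log K .$$
Besides $\|U_t\|\le1$, we then have $\|U_t\|\le e^{-\gamma t}(1+t\|H_0\|)^K\le e^{-\gamma t/2}$ for $\gamma t\ge K^2$. Hence
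$$\gamma\int_0^\infty\|U_t\|^2dt\le K^2+1.\tag{19}$$

Let $V$ be the subspace of functions $e^{-\gamma x}x^{K-m}h$, where $h$ is any polynomial of degree at most $m$. In the variable $\xi=\gamma x/K$, the density $w|f|^2$ of such a function is proportional to
$$|h(\xi)|^2|\xi|^{-2m}e^{K\Phi(\xi)},\qquad\Phi(\xi)=2\log|\xi|-2\xi+3\min\{0,\xi-\tfrac12\}.$$
For $\xi\le\frac12$ we have $\Phi\le\Phi(-2)<-2.11$, and $(1+1/|\xi|)^2e^\Phi$ is bounded. On $J=[0.9,1.1]$ we have $\Phi>-2.02$. By (6), the fraction of $\|f\|^2$ that lies in $x<X$ is therefore at most
$$C^{m+1}e^{2.02K}\int_{-\infty}^{1/2}\big[(1+1/|\xi|)^2e^\Phi\big]^me^{(K-m)\Phi}d\xi\le C^{m+1}e^{-0.09K}.$$
We take $m=\lfloor c_0K\rfloor$, with $c_0>0$ so small that this fraction is at most $e^{-K/20}$ for large $K$.

**Removing the decay from $V$.** Let $\Pi$ be the orthogonal projection onto $V^\perp$. We have just shown that $\|\Gamma_0^{1/2}(1-\Pi)\|^2\le3\gamma e^{-K/20}$, so
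$$\|\Gamma_0-\Pi\Gamma_0\Pi\|\le6\gamma e^{-K/40}.$$
Define
$$M=\int_0^\infty U_t^\dagger\,\Pi\Gamma_0\Pi\,U_t\,dt .$$
Without the projections this integral equals $1$. By (19), $\|M-1\|\le6(K^2+1)e^{-K/40}\to0$.

We now use the inner product $\langle f|M|g\rangle$. Our physical Hamiltonian is the matrix of $H$ in a basis orthonormal for this product, so that in this basis it is the Dirac product. The eigenvalues are unchanged, and the decay rate of a state $f$ is now $\langle f|\Pi\Gamma_0\Pi|f\rangle$. Thus $0\le\Gamma\le4\gamma$ for large $K$, as required.

**The transfer.** Take the initial state
$$f=\frac d{dx}\big(x^Ke^{-\gamma x}\big).$$
This function and its first $m-1$ derivatives lie in $V$. Taylor's formula gives $\|\Pi U_tf\|\le\|H\|^m\|f\|/m!$ for $0\le t\le1$. Consequently
$$\varepsilon\le4\gamma\Big(\frac{C\sqrt K\log K}{m}\Big)^{2m}=e^{-(c_0-o(1))K\log K}.$$

The weight of $f$ in $x<X$ is negligible. On $x>X$, Laplace's method shows that the normalized $f$ tends in $L^2$ to a multiple of $ye^{-2y^2}$, where $y=x-K/\gamma$. The normalized autocorrelation of this limit is $(1-2t^2)e^{-t^2}$. Since $M\to1$, the overlap at $t=1$ tends to $-1/e$.

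The overlap is real at all times, because $M$ commutes with complex conjugation of functions. The state therefore passes through every angle $\theta\le\pi/2$ before $t=1$. Doubling gives $N=2K+2$, and an odd $N$ is reached by adding an uncoupled level. This proves (3).

## 8. Discussion

Equations (1) and (2) show how sensitive the Hermitian limit is to the exact conservation of probability. An uncoupled level can always be added, so the least loss does not increase with $N$. By (2) it is therefore positive for every $N$, in agreement with [5]. However, it falls faster than exponentially. For uniform damping its leading behavior does not depend on $\tau$: to the accuracy of (1), beating the Hermitian time by one percent costs as much as beating it by a factor of a million.

Three comments are in order. First, the coalescence of eigenvalues in our constructions is only a convenience. At fixed $N$ we may replace the space of functions by the span of $e^{-\gamma x-iE_jx}$, with small distinct $E_j$ placed symmetrically about zero. If functions are labeled by their derivatives at $x=0$, every ingredient of Sections 5 and 7 varies continuously with the $E_j$, and the overlap stays real. Thus for $\omega>0$ the same bounds hold with $H_0$ diagonalizable, and in Section 7 the $\mathcal{PT}$ symmetry is then unbroken. One more uncoupled level makes the eigenvalue spread exactly $\omega$.

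Second, the uncertainty principle is respected. The signal that eventually leaves the system has a bandwidth of at least $2\theta/\tau$, although the energies $E_j$ span at most $\omega$. As in [3, 4], the matrix elements grow like $1/\tau$, which the norm bounds of [11, 12] show to be unavoidable. Our results give no advantage when the size of the couplings is the limited resource.

Third, two constants remain undetermined. For arbitrary damping, (1) and (2) agree as $\omega\tau\to0$, but at $a>0$ they leave a gap between $\theta-a$ and $\theta$. For strict $\mathcal{PT}$ symmetry we have shown that $\log(1/\varepsilon_N^{\mathcal{PT}})$ has the order $N\log N$, but we have not found its coefficient.
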